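\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\K}{\underline{\bs K}}
\newcommand{\M}{\underline{\bs M}}
\newcommand{\E}{\bs E}
\newcommand{\F}{\bs F}
\newcommand{\bb}{\bs b}
\newcommand{\n}{\bs n}
\newcommand{\vv}{\bs v}
\newcommand{\x}{\bs x}
\newcommand{\y}{\bs y}
\newcommand{\bxi}{\bs\xi}
\newcommand{\V}{\mathbf V}
\newcommand{\X}{\mathbf X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{hpthss}{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
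\newtheorem{rmrk}[thrm]{Remark}

\begin{document}

\title[Magnetised plasmas with degenerate absorption]{Electromagnetic waves in magnetised plasmas with degenerate absorption: necessary and sufficient conditions for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a time-harmonic model of wave injection into a magnetised plasma, which is known to be well-posed when the collision frequency is bounded below. We allow collisions and Landau damping to vanish anywhere. On a curved polyhedron, and for either boundary condition at the antenna, we prove that the Fredholm alternative holds if and only if no point is resonant, and we classify the resonant points. For a smooth plasma with collisions somewhere, the same condition is equivalent to well-posedness. We then treat the mixed, augmented and domain-decomposed formulations. Finally, we show that if the plasma is lossless and hyperbolic at a point of the antenna, generic antenna data admit no solution of finite energy, and the largest absorbed power does not tend to zero with the collision frequency.
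\end{abstract}

\maketitle

\section{Introduction}

A radio-frequency wave launched into a tokamak gives its energy to the plasma through collisions and through Landau damping~\cite{Stix}. In a hot plasma the collision frequency is smaller than the wave frequency by many orders of magnitude, and Landau damping acts on only one component of the electric field. It is therefore natural to ask what remains of the mathematical theory when collisions are switched off, in part of the plasma or in all of it.

\medbreak

Back, Hattori, Labrunie, Roche and Bertrand~\cite{BHL} derived a three-dimensional model containing both mechanisms. They proved that several variational formulations of it are well-posed if the collision frequency and the densities have positive lower bounds, which makes the imaginary part of the response tensor~$\K$ uniformly positive. They expected the model to be ill-posed without absorption, but left this open. Chicaud, Ciarlet and Modave~\cite{CCM}, and then Ciarlet and Modave~\cite{CM}, extended the theory to \emph{elliptic} tensors, for which $\Re(\ee^{\ii\theta}\bs z^*\K\bs z)\ge\zeta|\bs z|^2$ on~$\mathbb C^3$ for some $\theta$ and some $\zeta>0$. This condition fails in a collisionless plasma in the lower hybrid regime, where two eigenvalues of~$\K$ are real and of opposite signs. On the singular side, hybrid resonances have been analysed in slab geometry by Despr\'es, Imbert-G\'erard and Weder~\cite{DIW}, and in two dimensions by Kachanovska and Peillon~\cite{KP}.

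\medbreak

In this article we replace these sufficient conditions, for the model of~\cite{BHL}, by a necessary and sufficient one (Theorem~\ref{thm-main}). The problem is Fredholm exactly when no collisionless point is \emph{resonant} in the sense of Definition~\ref{def-res}. It is then well-posed except at isolated frequencies, and there is no exception if $\K$ is smooth and collisions occur on some open set, however small.

The outcome is simple in the lower hybrid regime without any collisions (Corollary~\ref{cor-LH}). If Landau damping is present, the problem with a prescribed electric field on the antenna is Fredholm if and only if the Stix coefficient~$S$ does not vanish. With a prescribed current, it is moreover necessary and sufficient that the static magnetic field be nowhere tangent to the rim of the antenna. If Landau damping is absent too, the ill-posedness expected in~\cite{BHL} holds as soon as $S\ge0$ somewhere, but it fails for a prescribed field when $S<0$ everywhere.

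We assume that the plasma parameters are continuous at collisionless points, and we exclude undamped cyclotron resonances, at which $\K$ is not defined. The criterion is explicit, with one exception: on an edge or vertex between antenna faces, at a point where \emph{both} absorption mechanisms vanish, it involves the spectrum of a model operator. We bound this spectrum from both sides, but compute it only in certain geometries.

\medbreak

The article is organised as follows. The model is recalled in~\S\ref{sec-model}. In~\S\ref{sec-varia} we reduce it to a scalar operator, following an idea of Alberti, Brown, Marletta and Wood~\cite{ABMW}, and then to constant coefficient problems on tangent cones, as is customary for corner domains~\cite{Dauge}. These problems are classified in~\S\ref{sec-welpo}, which ends with the main theorem. Most of the work goes into edges and vertices with Landau damping only, where the problem is not coercive. In~\S\ref{sec-other} we deal with the other formulations of~\cite{BHL}, including domain decomposition. In~\S\ref{sec-limit} we let the collision frequency tend to zero, and we prove ill-posedness for sources carried by the antenna alone.

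\section{Electromagnetic waves: the model}
\label{sec-model}

\subsection{The response tensor}
At the frequency $\omega>0$, the electric field in the plasma volume~$\Omega$ satisfies
\begin{equation}\label{eq-model}
\curl\curl\E-k^2\K\E=\bs0,\qquad k=\omega/c.
\end{equation}
Let $\bb(\x)$ be the unit vector along the static magnetic field. In a Stix frame, that is, a direct orthonormal frame with third vector~$\bb$, the tensor derived in~\cite{BHL} is
\[
\K=\begin{pmatrix}S&-\ii D&0\\ \ii D&S&0\\0&0&\lambda_3\end{pmatrix},\qquad
\lambda_3=P+\frac{\ii\gamma_e}{\varepsilon_0\omega}.
\]
It has the orthogonal eigenvectors $(1,\pm\ii,0)$ and~$\bb$, with eigenvalues $\lambda_{1,2}=S\pm D$ and~$\lambda_3$. Setting $\alpha=\omega+\ii\nu_c$, one has
\begin{equation}\label{eq-eig}
\lambda_{1,2}=1-\sum_\varsigma\frac{\omega_{p\varsigma}^2}{\omega(\alpha\pm\delta_\varsigma\omega_{c\varsigma})},\qquad
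P=1-\sum_\varsigma\frac{\omega_{p\varsigma}^2}{\omega\alpha}.
\end{equation}
Here $\nu_c$ is the collision frequency and $\gamma_e$ the Landau coefficient. The species~$\varsigma$ has plasma frequency~$\omega_{p\varsigma}$, cyclotron frequency~$\omega_{c\varsigma}$ and a charge of sign~$\delta_\varsigma$.

Put $\rho=\nu_c\sum_\varsigma\omega_{p\varsigma}^2$. The \emph{collisionless set}~$Z$ is the compact set of points of~$\overline\Omega$ having no neighbourhood on which $\rho$ is bounded below by a positive constant. The following assumption is in force everywhere below.

\begin{hpthss}\label{hyp}
The functions $\nu_c,\gamma_e,\omega_{p\varsigma},\omega_{c\varsigma}$ are measurable, bounded and non-negative, and $\bb$ is measurable. At each point of~$Z$, all of them are continuous and $\omega_{c\varsigma}\ne\omega$ for every~$\varsigma$.
\end{hpthss}

Under the hypothesis of~\cite{BHL}, the set $Z$ is empty; here it may be all of~$\overline\Omega$. By compactness, the denominators in~\eqref{eq-eig} stay away from zero. Thus $\K$ is bounded, and
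\begin{equation}\label{eq-pass}
\Im(\bs z^*\K\bs z)\ge C^{-1}\rho\,|\bs z|^2,\qquad\forall\bs z\in\mathbb C^3.
\end{equation}
At the points of~$Z$, the tensor $\K$ is continuous and $S,D,P$ are real. The letter~$C$ denotes various positive constants.

\subsection{Geometry and boundary conditions}
The domain $\Omega\subset\R^3$ is a bounded, connected, Lipschitz curved polyhedron. Its boundary consists of the antenna~$\Gamma_A$ and the conducting wall~$\Gamma_C$. Both are unions of faces, and they are separated by Lipschitz curves, which form the \emph{rim}. With $\n$ the outward normal, we impose $\E\times\n=\bs0$ on~$\Gamma_C$, and on~$\Gamma_A$ one of the conditions
\[
\curl\E\times\n=\ii\omega\mu_0\,\bs j_A\quad\text{(Neumann)},\qquad
\E\times\n=\E_A\times\n\quad\text{(Dirichlet)}.
\]
In the Neumann problem the faces of~$\Gamma_A$ are called \emph{natural} and the others \emph{essential}. In the Dirichlet problem all faces are essential.

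Each $\x\in\overline\Omega$ has a \emph{tangent cone}~$\cC_{\x}$, which is either $\R^3$ or an open polyhedral cone lying above a Lipschitz graph. A smooth chart, sending $\x$ to~$\bs0$ with differential the identity there, maps $\Omega$ and its faces locally onto $\cC_{\x}$ and its faces. The latter are labelled natural or essential accordingly. A \emph{wedge} is a cone with two faces, possibly coplanar; this includes half-spaces. The \emph{wedges of a cone} are its own tangent cones at its boundary points other than~$\bs0$.

\section{Variational formulation and localisation}
\label{sec-varia}

\subsection{Functional setting}
We write $(\cdot\mid\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, a subscript indicating restriction to a subset. The dot product is bilinear. Let $\V$ be the space of fields in $\mathbf H(\curl;\Omega)$ with zero tangential trace on the essential faces, and let $A:\V\to\V'$ be the operator of the form
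\[
a(\bs u,\vv)=(\curl\bs u\mid\curl\vv)-k^2(\K\bs u\mid\vv).
\]
After a lifting of~$\E_A$ in the Dirichlet case, both problems read $A\E=l$ with $l\in\V'$. This is the \emph{plain} formulation. We call it \emph{well-posed} if $A$ is an isomorphism.

If $\cO$ is a curved polyhedron or a cone, $Q(\cO)$ denotes the space of functions in $H^1(\cO)$ with bounded support and zero trace on the essential faces. We use two known facts.
\begin{enumerate}
\item[(F1)] Smooth functions vanishing near the essential faces are dense in~$Q(\cO)$, and likewise with the two types of faces exchanged. The space $\nabla Q(\Omega)$ is closed in~$\V$, and its orthogonal complement~$\V_0$ in~$\V$ is compactly embedded in~$\mathbf L^2(\Omega)$. See~\cite{BPS}.
\item[(F2)] Let $\cO$ be bounded, and let its boundary and the curves separating the two types of faces be locally Lipschitz graphs. Then $\mathbf L^2(\cO)$ is the orthogonal sum of $\nabla Q(\cO)$, a finite-dimensional space, and the space of fields $\curl\bs\Psi$, where $\bs\Psi\in\mathbf H^1(\cO)$ vanishes on the natural faces. One can choose $\bs\Psi$ with $\|\bs\Psi\|_{\mathbf H^1}\le C\|\curl\bs\Psi\|$. See~\cite[Corollary~3.3]{PS}.
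\end{enumerate}
On a cone~$\cC$, integration along rays gives Hardy's inequality $\|v/|\y|\|\le2\|\nabla v\|$ for $v\in Q(\cC)$. Hence, on bounded parts of~$\cC$,
\begin{equation}\label{eq-comp}
\{v\in Q(\cC):\|\nabla v\|\le1\}\ \text{ is bounded in $H^1$ and relatively compact in $L^2$.}
\end{equation}

\subsection{Reduction to a scalar operator}
Define the operator $T$ on $\nabla Q(\Omega)$ by $(T\nabla q\mid\nabla v)=(\K\nabla q\mid\nabla v)$.

\begin{lmm}\label{lem-red}
If there are $q_n\in Q(\Omega)$ such that
\begin{equation}\label{eq-weyl}
\|\nabla q_n\|=1,\qquad\nabla q_n\rightharpoonup\bs0,\qquad T\nabla q_n\to\bs0,
\end{equation}
then $A\nabla q_n\to0$ and $A^*\nabla q_n\to0$. Otherwise $T$ and~$A$ are Fredholm of index zero.
\end{lmm}
\begin{proof}
Identify $\V'$ with $\V=\V_0\oplus\nabla Q(\Omega)$. By~(F1), any $L^2$ pairing with one argument in~$\V_0$ defines a compact operator. So $A-\operatorname{diag}(I,-k^2T)$ is compact.

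The operator $J=(T-T^*)/2\ii$ is non-negative by~\eqref{eq-pass}, whence $\|J\vv\|^2\le\|J\|\,\Im(T\vv\mid\vv)$. Therefore $\ker T=\ker T^*$, and \eqref{eq-weyl} implies $T^*\nabla q_n\to\bs0$. This gives the first assertion. If no sequence satisfies~\eqref{eq-weyl}, then $T$ has closed range and a finite-dimensional kernel, and its index is zero since $\ker T=\ker T^*$.
\end{proof}

\subsection{Freezing the coefficients}
For a bounded matrix field $\M$ on~$\cO$ and $u\in Q(\cO)$, set
\[
N(u)=\sup\{|(\M\nabla u\mid\nabla v)|:v\in Q(\cO),\ \|\nabla v\|\le1\}.
\]
By Riesz's theorem there is a field $\F$ with $\|\F\|=N(u)$ and
\begin{equation}\label{eq-res}
(\M\nabla u\mid\nabla v)=(\F\mid\nabla v),\qquad\forall v\in Q(\cO).
\end{equation}

\begin{dfntn}
A cone $\cC$ is \emph{stable} for a constant matrix~$\M$ if $\|\nabla u\|\le C\,N(u)$ on~$Q(\cC)$. Otherwise it carries a \emph{singular sequence}: $\|\nabla u_n\|=1$ and $N(u_n)\to0$.
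\end{dfntn}

\begin{lmm}\label{lem-loc}
Let $\x\in\overline\cO$, and let $\cC$ be the tangent cone of $\cO$ at~$\x$.
\begin{enumerate}
\item[(i)] Assume either that $\M$ is continuous at~$\x$ and $\cC$ is stable for~$\M(\x)$, or that $\M$ has uniformly positive imaginary part near~$\x$. Let $U$ be a small enough neighbourhood of~$\x$, $\chi\in C_c^\infty(U)$ real, and $\epsilon>0$. Then \eqref{eq-res} implies
\[
\|\nabla(\chi u)\|\le C\|\F\|_U+\epsilon\|\nabla u\|_U+C_\epsilon\|u\|_U.
\]
\item[(ii)] If $\M$ is continuous at~$\x$ and $\cC$ is unstable for~$\M(\x)$, then $\cO$ carries a singular sequence whose supports shrink to~$\x$.
\end{enumerate}
\end{lmm}
\begin{proof}
The chart preserves the assumptions on~$\M$ and its value at~$\x$. So we may suppose that $\cO=\cC$ near $\x=\bs0$.

(i) For $v\in Q(\cC)$ with $\|\nabla v\|\le1$, we have
\begin{equation}\label{eq-comm}
(\M\nabla(\chi u)\mid\nabla v)=(\F\mid\nabla(\chi v))+(u\,\M\nabla\chi\mid\nabla v)-(\M\nabla u\cdot\nabla\chi\mid v).
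\end{equation}
The first two terms on the right are bounded by $C(\|\F\|_U+\|u\|_U)$. The third is bounded by $\epsilon\|\nabla u\|_U+C_\epsilon\|u\|_U$. Indeed, it would otherwise stay away from zero along a sequence with $\|\nabla u_n\|_U=1$ and $\|u_n\|_U\to0$; but then $\nabla u_n\rightharpoonup\bs0$ in~$U$, which contradicts~\eqref{eq-comp}. Under the first assumption, we apply stability to~$\chi u$ and absorb the error $\|\M-\M(\bs0)\|_{L^\infty(U)}\|\nabla(\chi u)\|$. Under the second, we take $v$ proportional to~$\chi u$.

(ii) The ratio $N(u)/\|\nabla u\|$ on~$\cC$ is invariant under dilations. Hence $\cC$ has a singular sequence with supports shrinking to~$\bs0$, and replacing $\M(\bs0)$ by~$\M$ costs~$o(1)$. A test function $v\in Q(\cO)$ may be replaced by~$\eta v$, with $\eta$ a fixed cut-off equal to~$1$ near~$\bs0$. By Poincar\'e's or Hardy's inequality, $\|\nabla(\eta v)\|\le C\|\nabla v\|$. (If $\cO$ is bounded and has no essential face, first subtract the mean of~$v$.)
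\end{proof}

\section{Well-posedness and resonances}
\label{sec-welpo}

\subsection{Resonant points}
Until the end of~\S\ref{sub-landau} we fix $\x\in Z$, set $\M=\K(\x)$, evaluate all plasma parameters at~$\x$, and use Stix coordinates $\y=(y_1,y_2,y_3)$. On any cone,
\begin{equation}\label{eq-form}
(\M\nabla u\mid\nabla v)=S\,(\nabla u\mid\nabla v)+(\lambda_3-S)(\partial_3u\mid\partial_3v)+D\,g(u,v),
\end{equation}
where $g(u,v)=\ii\,(\bb\times\nabla u\mid\nabla v)$ is Hermitian and $|g(u,u)|\le\|\nabla u\|^2$.

When $SP>0$, let $\widehat\cC$ be the image of~$\cC_{\x}$ under the stretching $y_3\mapsto\sqrt{S/P}\,y_3$. Let $G$ be the self-adjoint operator defined by~$g$ on the $L^2$ closure of~$\nabla Q(\widehat\cC)$, and $\Sigma_{\x}\subset[-1,1]$ its spectrum. This set is symmetric about~$0$, because $g(\bar u,\bar v)=-\overline{g(u,v)}$.

We say that $\bb$ \emph{grazes} a cone if one of its wedges has only natural faces and contains neither $\bb$ nor~$-\bb$. For a smooth antenna, this means that $\bb$ is tangent to it.

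\begin{dfntn}\label{def-res}
The point $\x\in Z$ is \emph{resonant} if one of the following holds:
\begin{enumerate}
\item[(R1)] $S=0$; or $\gamma_e=0$ and $SP\le0$;
\item[(R2)] $\gamma_e>0$, $\lambda_1\lambda_2<0$, and $\bb$ is parallel to an edge of~$\cC_{\x}$ between a natural face and an essential face;
\item[(R3)] $\gamma_e>0$, $\lambda_1\lambda_2=0$, and $\bb$ grazes~$\cC_{\x}$;
\item[(R4)] $\gamma_e=0$, $SP>0$, and $S\in D\,\Sigma_{\x}$.
\end{enumerate}
\end{dfntn}

Condition (R4) is made explicit in Proposition~\ref{prop-lossless}. Our aim is to show that $\x$ is resonant exactly when $\cC_{\x}$ is unstable. We begin with one tool for each direction. The first uses the waves on the resonance cone~\cite{Stix}, and surface waves analogous to those of Damon and Eshbach~\cite{DE}.

\begin{lmm}\label{lem-waves}
A cone $\cC$ is unstable for a constant matrix $\M$ in each of these cases:
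\begin{enumerate}
\item[(i)] $\bxi\cdot\M\bxi=0$ for some real $\bxi\ne\bs0$;
\item[(ii)] $\bs\zeta\cdot\M\bs\zeta=\n\cdot\M\bs\zeta=0$ for some $\bs\zeta=\n+\ii\bxi$, where $\n$ is the normal to a natural face and $\bxi$ is real and tangent to that face.
\end{enumerate}
\end{lmm}
\begin{proof}
In case~(i) take $u_t=t^{-1}\chi\,\ee^{\ii t\bxi\cdot\y}$ with $0\ne\chi\in C_c^\infty(\cC)$. In case~(ii) take $u_t=t^{-1/2}\chi\,\ee^{t\bs\zeta\cdot\y}$, with $\chi$ a cut-off near an interior point of the face. As $t\to\infty$, $\|\nabla u_t\|$ has a positive limit. The functions $\dive(\M\nabla u_t)$ are bounded in~$L^2$ and tend weakly to zero, by oscillation in case~(i) and by concentration in case~(ii). Finally $\n\cdot\M\nabla u_t=O(t^{-1/2})$ on the boundary. Green's formula and~\eqref{eq-comp} give $N(u_t)\to0$.
\end{proof}

Since $\bxi\cdot\K(\x)\bxi=S(\xi_1^2+\xi_2^2)+\lambda_3\xi_3^2$, case~(i) is precisely~(R1). The second tool consists in adding a null Lagrangian to~$g$, as in the translation method for composites~\cite{Milton}.

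\begin{lmm}\label{lem-null}
If $h$ is a real Lipschitz function on~$\overline\cC$, equal to~$y_3$ on the natural faces, then $g(u,v)=\ii\,(\nabla h\times\nabla u\mid\nabla v)$ for all $u,v\in Q(\cC)$.
\end{lmm}
\begin{proof}
By~(F1), take $u,v$ smooth and zero near the essential faces. The two sides differ by $\ii\int\nabla(y_3-h)\cdot\bs w$, where $\bs w=\nabla u\times\nabla\bar v$. This is zero, since $\dive\bs w=0$ and $(y_3-h)\bs w$ vanishes on~$\partial\cC$.
\end{proof}

\subsection{Points without absorption}

\begin{prpstn}\label{prop-lossless}
Let $\gamma_e=0$ and $SP>0$. Then $\cC_{\x}$ is unstable if and only if \textup{(R4)} holds. For this it is necessary that $\lambda_1\lambda_2\le0$, and it is sufficient that
\begin{equation}\label{eq-face}
\lambda_1\lambda_2\,|\bb\times\n|^2+SP\,(\bb\cdot\n)^2\le0\quad\text{on some natural face of }\cC_{\x}.
\end{equation}
Condition~\eqref{eq-face} is also necessary in each of the following cases:
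\begin{enumerate}
\item[(a)] there is no natural face, or all natural faces lie in one plane;
\item[(b)] all faces are natural and the complement of~$\cC_{\x}$ is convex;
\item[(c)] $\bb$ is parallel to a natural face.
\end{enumerate}
\end{prpstn}
\begin{proof}
The stretching turns~\eqref{eq-form} into a multiple of the form of the self-adjoint operator $S+DG$. This proves the first assertion. Also, (R4) forces $|S|\le|D|$, that is, $\lambda_1\lambda_2\le0$.

Let $\widehat\n$ be the unit normal to a stretched natural face, and $\kappa=|\bb\times\widehat\n|$. Then
\[
\kappa^2=\frac{|\bb\times\n|^2}{|\bb\times\n|^2+(P/S)(\bb\cdot\n)^2},
\]
so the inequality in~\eqref{eq-face} reads $|S|\le|D|\kappa$. If it holds, there is a unit tangent vector~$\bxi$ with $D\,\bxi\cdot(\widehat\n\times\bb)=S$. The vector $\widehat\n+\ii\bxi$ then satisfies the conditions of Lemma~\ref{lem-waves}(ii) for the stretched matrix $\bs z\mapsto S\bs z+\ii D\,\bb\times\bs z$.

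For the converse, Lemma~\ref{lem-null} on~$\widehat\cC$ gives $\|G\|\le\|\nabla h\|_{L^\infty}$. With no natural face, $h=0$ yields $G=0$. Otherwise it suffices to find $h$ with $|\nabla h|\le\max\kappa$. Take $h(\y)=\bb\cdot\pi(\y)$, where $\pi$ is the nearest point projection onto the plane in case~(a), and onto the complement of~$\widehat\cC$ in case~(b). On~$\widehat\cC$, the map $\pi$ is piecewise an orthogonal projection onto a subspace of the plane of a natural face, so the bound holds. In case~(c), $\max\kappa=1$ and we take $h=y_3$.
\end{proof}

\subsection{Points with Landau damping only}
\label{sub-landau}
In the next two lemmas we assume $\gamma_e>0$ and $S\ne0$. Taking imaginary and then real parts in~\eqref{eq-form}, we see that any singular sequence satisfies
\begin{equation}\label{eq-sing}
\|\partial_3u_n\|\to0,\qquad S+D\,g(u_n,u_n)\to0.
\end{equation}
Hence every cone is stable if $\lambda_1\lambda_2>0$. A cone is also stable whenever Lemma~\ref{lem-null} applies with $\partial_3h=0$, for then $|g(u,u)|\le C\|\partial_3u\|\,\|\nabla u\|$. In particular, cones without a natural face are stable.

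The solution used in the first step below is the ``energy sink'' computed by Fernandes and Silveirinha~\cite{FS} for a plane right angle. Truncating such solutions is a familiar device for sign-changing problems~\cite{BCC}.

\begin{lmm}\label{lem-wedge}
A wedge $\cW$ is unstable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda_1\lambda_2<0$, the faces are of different types, and the edge is parallel to~$\bb$;
\item[(b)] $\lambda_1\lambda_2=0$ and $\bb$ grazes~$\cW$.
\end{enumerate}
\end{lmm}
\begin{proof}
We may assume that $\lambda_1\lambda_2\le0$ and that there is a natural face. Let $r$ be the distance to the edge. If $v$ vanishes on one face, Poincar\'e's inequality on circular arcs gives
\begin{equation}\label{eq-arc}
\|v/r\|\le C\|\nabla v\|.
\end{equation}

\emph{Step 1: (a) implies instability.} Use polar coordinates $(r,\theta)$ in the $(y_1,y_2)$ plane, with the essential face at $\theta=0$ and the natural one at $\theta=\Theta$. As $0<|S|<|D|$, there is a real $\tau\ne0$ with $\tanh(\tau\Theta)=S/D$. The harmonic function $w=r^{\ii\tau}\sinh(\tau\theta)$ vanishes at $\theta=0$, and
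\[
\bs e_\theta\cdot\M\nabla w=\tau r^{\ii\tau-1}(S\cosh\tau\theta-D\sinh\tau\theta)
\]
vanishes at $\theta=\Theta$. Let $u=\chi(n^{-1}\ln r)\,\chi(y_3/L)\,w$, with $0\ne\chi\in C_c^\infty(\R)$ real. The angular derivative gives $\|\nabla u\|^2\ge nL/C$. The identity~\eqref{eq-comm} with $\F=\bs0$, the bound~\eqref{eq-arc} and $\bb\cdot\M\nabla w=0$ give
\[
N(u)\le C(L/n)^{1/2}+C_nL^{-1/2}.
\]
Let $L\to\infty$, then $n\to\infty$.

\smallbreak
\emph{Step 2: (b) implies instability.} If $\bb$ is parallel to a natural face, apply Lemma~\ref{lem-waves}(ii) with $\bxi=\pm\n\times\bb$. Otherwise both faces are natural and $\pm\bb\notin\overline\cW$. In a suitable Stix frame,
\[
\cW=\{y_1>0,\ a_1y_1<y_3-a_0y_2<a_2y_1\}.
\]
The functions $u=(1+y_1\pm\ii y_2)^{-2}$ belong to~$H^1(\cW)$ and satisfy $\M\nabla u=(S\pm D)\nabla u$. This is zero for one choice of sign, and the truncations of~$u$ then yield a singular sequence.

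\smallbreak
\emph{Step 3: stability if $\lambda_1\lambda_2=0$ and (b) fails.} Each natural face is transversal to~$\bb$, so it lies in a plane $y_3=h_j(y_1,y_2)$. If there is only one, take $h=h_1$. If there are two, one of the vectors $\pm\bb$ lies in~$\cW$. Together with the edge it spans a half-plane which cuts $\cW$ in two, and on which $h_1=h_2$. Take $h=h_j$ on the part adjacent to face~$j$. In both cases Lemma~\ref{lem-null} applies with $\partial_3h=0$.

\smallbreak
\emph{Step 4: stability if $\lambda_1\lambda_2<0$ and (a) fails.} Suppose that $(u_n)$ is a singular sequence, with supports shrinking to~$\bs0$. Let $\cO$ be the intersection of~$\cW$ with the unit ball, the spherical face being essential, and decompose $\M\nabla u_n$ by~(F2). The gradient part tends to zero, as in Lemma~\ref{lem-loc}(ii). So does the finite-dimensional part, because $\nabla u_n\rightharpoonup\bs0$. After multiplying the potentials by a fixed cut-off, we get fields $\bs\Psi_n$, bounded in~$\mathbf H^1(\cW)$ and zero on the natural faces, such that
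\[
\|\M\nabla u_n\|^2=(\M\nabla u_n\mid\curl\bs\Psi_n)+o(1).
\]
If $u$ vanishes on the essential faces and $\psi$ on the natural ones, (F1) and integration by parts give
\begin{equation}\label{eq-swap}
(\partial_ju\mid\partial_l\psi)=(\partial_lu\mid\partial_j\psi).
\end{equation}
By \eqref{eq-sing} and~\eqref{eq-swap}, every term of $(\M\nabla u_n\mid\curl\bs\Psi_n)$ containing~$\partial_3$, on either side, tends to zero. With $\psi_n$ the third component of~$\bs\Psi_n$, the other terms are
\[
(S\partial_1u_n-\ii D\partial_2u_n\mid\partial_2\psi_n)-(\ii D\partial_1u_n+S\partial_2u_n\mid\partial_1\psi_n).
\]
The terms in~$S$ cancel by~\eqref{eq-swap}, and so
\[
\|\M\nabla u_n\|^2=-\ii D\,(\nabla u_n\mid\nabla\psi_n)+o(1).
\]
As $\M$ is invertible, we reach a contradiction once we prove that $(\nabla u_n\mid\nabla\psi_n)\to0$. Now \eqref{eq-form}, \eqref{eq-sing}, \eqref{eq-swap} and $S\ne0$ show that
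\begin{equation}\label{eq-harm}
(\nabla u_n\mid\nabla\varphi_n)\to0\quad\text{whenever $(\varphi_n)$ is bounded in }H^1_0(\cW).
\end{equation}
This settles the case of two natural faces.

If one face is essential, $\bb$ is not parallel to the edge. We can then choose linear, possibly oblique, coordinates $(s,t,z)$ in which the essential face is $\{t=0,\ s>0\}$ and one of $\partial_s,\partial_t$ is a multiple of~$\partial_3$. Rescaling~$t$, we arrange that $\cW'=\{0<t<s\}$ is a strictly smaller wedge inside~$\cW$. For $u\in Q(\cW)$ and almost all $(t,z)$,
\[
\int_t^\infty\frac{|u|^2}{s^2}\,ds\le\frac1t\sup_{s>t}|u|^2\le2\int_t^\infty\frac{|u|}t\,|\partial_su|\,ds.
\]
We integrate in $(t,z)$ and use Hardy's inequality in the variable~$t$:
\[
\|u/s\|_{\cW'}^2\le4\,\|\partial_tu\|\,\|\partial_su\|.
\]
Thus $\|u_n/s\|_{\cW'}\to0$. Let $\chi=1-t/s$ in~$\cW'$ and $\chi=0$ elsewhere. In~$\cW'$ we have $|\nabla\chi|\le C/s\le C'/r$. Hence $u_n\nabla\chi\to\bs0$ in~$L^2$, while $\psi_n\nabla\chi$ is bounded by~\eqref{eq-arc}. It follows that $\chi^2u_n$ and $(1-\chi^2)\psi_n$ are bounded in~$H^1_0(\cW)$. Using~\eqref{eq-harm} twice, we obtain
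\begin{align*}
\|\chi\nabla u_n\|^2&=(\nabla u_n\mid\nabla(\chi^2u_n))-2(\chi\nabla u_n\mid u_n\nabla\chi)\to0,\\
(\nabla u_n\mid\nabla\psi_n)&=(\nabla u_n\mid\nabla((1-\chi^2)\psi_n))+(\chi\nabla u_n\mid\chi\nabla\psi_n+2\psi_n\nabla\chi)\to0.\qedhere
\end{align*}
\end{proof}

\begin{rmrk}
Step~2 does not use $\gamma_e>0$. So if $\gamma_e=0$, $SP>0$ and $\lambda_1\lambda_2=0$, a wedge with two natural faces and $\pm\bb\notin\overline\cW$ is unstable, although \eqref{eq-face} fails. Thus (R4) cannot be replaced by~\eqref{eq-face} in every geometry.
\end{rmrk}

Next we show that vertices create no further resonance. The proof extracts a slowly growing solution, in the spirit of Shnol's theorem, and then rules it out.

\begin{lmm}\label{lem-vertex}
A cone $\cC$ is stable if and only if all its wedges are stable.
\end{lmm}
\begin{proof}
Necessity follows from Lemma~\ref{lem-loc}(ii). Conversely, suppose that the wedges are stable and that $\cC$ has a singular sequence~$(u_n)$. Let $\F_n\to\bs0$ be the associated fields in~\eqref{eq-res}.

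\smallbreak
\emph{Step 1: a limiting solution.} Let $\Lambda_j=\cC\cap\{2^j\le|\y|<2^{j+1}\}$ for $j\in\mathbb Z$, and $\Lambda_j^*=\Lambda_{j-1}\cup\Lambda_j\cup\Lambda_{j+1}$. Lemma~\ref{lem-loc}(i), a partition of unity on~$\overline{\Lambda_0}$ and a dilation give
\[
\|\nabla u_n\|_{\Lambda_j}\le C\|\F_n\|_{\Lambda_j^*}+\epsilon\|\nabla u_n\|_{\Lambda_j^*}+C_\epsilon\|u_n/|\y|\|_{\Lambda_j^*},
\]
uniformly in~$j$. Squaring and summing with $\epsilon$ small, we find $\|u_n/|\y|\|\ge1/C$ for large~$n$. Put $\epsilon_n^2=\|\F_n\|^2+\|\partial_3u_n\|^2+1/n$, which tends to zero, and
\[
e_n=|\nabla u_n|^2+|u_n|^2/|\y|^2+\epsilon_n^{-2}\bigl(|\F_n|^2+|\partial_3u_n|^2\bigr).
\]
Since $\int e_n\le6$, we have
\[
\sum_j\sum_i\frac1{1+i^2}\int_{\Lambda_{i+j}}e_n\le C\sum_j\|u_n/|\y|\|_{\Lambda_j}^2.
\]
The same inequality must hold between the terms of some index $j=j_n$. Dilating $u_n$ and multiplying it by a constant, we may assume that $j_n=0$ and $\|u_n/|\y|\|_{\Lambda_0}=1$. Then $\int_{\Lambda_i}e_n\le C(1+i^2)$ for all~$i$.

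A subsequence converges, weakly in~$H^1$ and strongly in~$L^2$ on each~$\Lambda_i^*$, to a function $u\ne0$. It vanishes on the essential faces, and $(\M\nabla u\mid\nabla v)=0$ for all $v\in Q(\cC)$ vanishing near~$\bs0$. Moreover
\begin{equation}\label{eq-growth}
\partial_3u=0,\qquad\int_{\Lambda_i}\bigl(|\nabla u|^2+|u|^2/|\y|^2\bigr)\le C(1+i^2).
\end{equation}
As $S\ne0$, the function $u$ is harmonic, hence analytic in the connected set~$\cC$. It is not affine, for the integral in~\eqref{eq-growth} would then grow at least like~$2^i$.

\smallbreak
\emph{Step 2: no such solution exists.} Suppose that $\cC$ contains a half-infinite open cylinder parallel to~$\bb$. Then \eqref{eq-growth} forces $\nabla u=\bs0$ in this cylinder, and $u$ is constant, which is excluded. So there is no such cylinder. In particular $\pm\bb\notin\cC$. Also, some face is neither parallel nor perpendicular to~$\bb$: otherwise a small ball in $\cC\setminus\{y_3=0\}$ could be translated along $\bb$ or~$-\bb$ forever without meeting a face.

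If this face is essential, $\partial_3u=0$ implies that $u=0$ on an open set, which is impossible. So it is natural, and its boundary condition reads
\[
m_1\partial_1u+m_2\partial_2u=0,\qquad(m_1,m_2)=(Sn_1+\ii Dn_2,\ Sn_2-\ii Dn_1)\ne(0,0).
\]
Since $\partial_3u=0$, this equation holds on an open set, hence throughout~$\cC$. Observe that $m_1^2+m_2^2=\lambda_1\lambda_2(n_1^2+n_2^2)$ and
\[
(m_1\partial_1+m_2\partial_2)^2+(m_2\partial_1-m_1\partial_2)^2=(m_1^2+m_2^2)(\partial_1^2+\partial_2^2).
\]
If $\lambda_1\lambda_2\ne0$, the two first-order operators on the left are independent. All second derivatives of~$u$ then vanish, which is excluded.

There remains the case $\lambda_1\lambda_2=0$, where $(\partial_1\pm\ii\partial_2)u=\partial_3u=0$. If there were an essential face, the local extension of~$u$ by zero across it would solve the same equations, and analyticity would give $u=0$. So all faces are natural. By Lemma~\ref{lem-wedge}, $\bb$ does not graze~$\cC$. It is thus parallel to no face, and $\pm\bb\notin\overline\cC$. Consequently $y_1+\ii y_2$ has a continuous argument on the simply connected set $\overline\cC\setminus\{\bs0\}$. This argument is constant on rays, so it attains a maximum at some point~$\y$. Near~$\y$, the cone lies on one side of the plane spanned by $\y$ and~$\bb$. The wedge at~$\y$ therefore contains neither $\bb$ nor~$-\bb$. Thus $\bb$ grazes~$\cC$, a contradiction.
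\end{proof}

Lemma~\ref{lem-waves}(i), Proposition~\ref{prop-lossless} and Lemmas \ref{lem-wedge} and~\ref{lem-vertex} cover all values of the parameters. Together they prove the following.

\begin{prpstn}\label{prop-class}
A point $\x\in Z$ is resonant if and only if $\cC_{\x}$ is unstable for~$\K(\x)$.
\end{prpstn}

\subsection{Uniqueness}
We write $\Delta_{\K}=\dive(\K\nabla\,\cdot)$ and consider the condition
\begin{equation}\label{eq-U}
\rho>0\ \text{ a.e. in }\Omega,\qquad\text{or}\qquad Z\ne\overline\Omega\ \text{ and }\ \K\in C^2(\Omega).\tag{U}
\end{equation}

\begin{lmm}\label{lem-uniq}
Assume~\eqref{eq-U}, and that \textup{(R1)} holds nowhere in~$Z$. Then $A$ is injective, and so is $\Delta_{\K}+\sigma$ on~$H^1_0(\Omega)$ for every $\sigma\in\mathbb C$ with $\Im\sigma\le0$.
\end{lmm}
\begin{proof}
Let $A\E=0$ and $(\Delta_{\K}+\sigma)q=0$. Testing with $\E$ and~$q$ and using~\eqref{eq-pass}, we find $\E=\nabla q=\bs0$ a.e.\ on $\{\rho>0\}$. This settles the first case of~\eqref{eq-U}.

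In the second case, $\E$ and $\nabla q$ vanish on a ball. The symbol $p(\x,\bxi)=\bxi\cdot\K(\x)\bxi$ locally satisfies $\Re(\ee^{\ii\theta}p)\ge|\bxi|^2/C$ for some~$\theta$ and all \emph{real}~$\bxi$. This follows from~\eqref{eq-pass} outside~$Z$, and from $0\notin[S,\lambda_3]$ on~$Z$. By deformation to the Laplacian, for independent real vectors $\bxi,\bs\eta$ the polynomial $\tau\mapsto p(\x,\bxi+\tau\bs\eta)$ has one root on each side of the real axis.

We use H\"ormander's Carleman estimate~\cite[\S\S8.3 and~8.6]{Hor}. Let $L$ be a second-order elliptic operator with complex $C^1$ coefficients for which these roots are simple. Let $\psi$ be smooth and real with $\nabla\psi(\x_0)\ne\bs0$, and $\varphi=\ee^{m\psi}$ with $m$ large. Then, for large~$t$ and all $w\in H^2$ supported near~$\x_0$,
\begin{equation}\label{eq-carl}
t^3\|\ee^{t\varphi}w\|^2+t\|\ee^{t\varphi}\nabla w\|^2\le C\|\ee^{t\varphi}Lw\|^2.
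\end{equation}

Set $\bs H=\curl\E$. As $\dive\bs H=0$ and $\curl\bs H=k^2\K\E$, we have $\bs H\in\mathbf H^1_{\rm loc}$. Locally $\E=\bs w+\nabla\phi$ with $\bs w\in\mathbf H^2$ and $\Delta_{\K}\phi=-\dive(\K\bs w)\in H^1$. Interior regularity gives $\E\in\mathbf H^2_{\rm loc}$, and then $\bs H\in\mathbf H^2_{\rm loc}$, because $-\Delta\bs H=k^2\curl(\K\E)$. Now apply $\partial_l$ to the equation $\dive(\K\E)=0$. Each $\partial_lE_j-\partial_jE_l$ is zero or a component of~$\pm\bs H$, so $\bs U=(\E,\bs H)$ locally satisfies
\[
|p(\x,\partial)E_l|+|\Delta H_l|\le C(|\bs U|+|\nabla\bs U|),\qquad l=1,2,3.
\]
Suppose that $\bs U=\bs0$ in a ball $B(\x_1,R)\Subset\Omega$, and let $\x_0$ lie on its boundary. Take $\psi=R^2-|\x-\x_1|^2-|\x-\x_0|^2$, so that $\psi\le-|\x-\x_0|^2$ on the support of~$\bs U$. Apply~\eqref{eq-carl} to the six components of~$\bs U$, cut off near~$\x_0$. Summing, absorbing the lower-order terms and letting $t\to\infty$, we get $\bs U=\bs0$ near~$\x_0$. By connectedness, $\E=\bs0$.

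Finally, $q$ equals a constant $q_0$ on a ball, and $\sigma q_0=0$. The same argument applies to~$q-q_0$. Thus $q$ is constant, hence zero.
\end{proof}

\subsection{The main theorem}

\begin{thrm}\label{thm-main}
Under Hypothesis~\ref{hyp}, the following holds for the Dirichlet problem and for the Neumann problem.
\begin{enumerate}
\item[(i)] If some point of~$Z$ is resonant, then $A$ is not bounded below, and its range is meagre and of infinite codimension in~$\V'$.
\item[(ii)] If no point of~$Z$ is resonant, then $A$ is Fredholm of index zero. With the functions in Hypothesis~\ref{hyp} kept fixed, the problem is well-posed at every frequency $\omega'\ne\omega$ close enough to~$\omega$.
\item[(iii)] Under~\eqref{eq-U}, the problem is well-posed if and only if no point of~$Z$ is resonant.
\end{enumerate}
For the Dirichlet problem, the resonant points are those which satisfy~\textup{(R1)}.
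\end{thrm}
\begin{proof}
(i) Proposition~\ref{prop-class} and Lemma~\ref{lem-loc}(ii) provide a sequence satisfying~\eqref{eq-weyl}. By Lemma~\ref{lem-red}, both $A$ and~$A^*$ send this weakly null sequence of unit vectors to a null sequence. If the range of~$A$ had finite codimension, it would be closed, and $A^*$ would be bounded below on a complement of its finite-dimensional kernel. This is impossible. The range is meagre by the open mapping theorem.

(ii) Suppose that \eqref{eq-weyl} holds. Subtracting the mean of~$q_n$ if there is no essential face, we have $q_n\to0$ in~$L^2(\Omega)$. Lemma~\ref{lem-loc}(i) applies with $\F=T\nabla q_n$ at every point of~$\overline\Omega$: on~$Z$ by Proposition~\ref{prop-class}, and elsewhere by~\eqref{eq-pass}. A finite partition of unity gives $1\le C\epsilon+o(1)$ for each $\epsilon>0$, which is absurd. So $A$ is Fredholm of index zero by Lemma~\ref{lem-red}.

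By~\eqref{eq-eig}, the operator depends holomorphically on the frequency~$\omega'$ in a small complex disc around~$\omega$, where it remains Fredholm. If $\Im\omega'>0$, then $\Im(\omega'\lambda_j)\ge\Im\omega'$ for $j=1,2,3$, whence
\[
-\Im\frac{a(\vv,\vv)}{\omega'}\ge\Im\omega'\,\bigl(|\omega'|^{-2}\|\curl\vv\|^2+c^{-2}\|\vv\|^2\bigr).
\]
The operator is then invertible by the Lax--Milgram lemma. By the analytic Fredholm theorem, it is invertible outside a discrete subset of the disc.

(iii) Combine (i), (ii) and Lemma~\ref{lem-uniq}.

Finally, each of (R2)--(R4) requires a natural face; for~(R4), see Proposition~\ref{prop-lossless}(a).
\end{proof}

The well-posedness of the plain formulation in~\cite{BHL} is the case $Z=\emptyset$ of~(iii). At the other extreme we obtain the following, for the signs which are typical of lower hybrid waves.

\begin{crllr}\label{cor-LH}
Assume that $\nu_c\equiv0$, and that $\lambda_1\lambda_2<0$ and $P<0$ on~$\overline\Omega$.
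\begin{enumerate}
\item[(i)] Let $\gamma_e>0$ on~$\overline\Omega$. The Dirichlet problem is Fredholm if and only if $S$ has no zero in~$\overline\Omega$. The Neumann problem is Fredholm if and only if, in addition, $\bb$ is nowhere tangent to the rim, one-sided tangents at corners included.
\item[(ii)] Let $\gamma_e\equiv0$. The Dirichlet problem is Fredholm if and only if $S<0$ on~$\overline\Omega$. If $\overline{\Gamma_A}$ lies in a smooth surface, the Neumann problem is Fredholm if and only if, in addition, $\lambda_1\lambda_2|\bb\times\n|^2+SP(\bb\cdot\n)^2>0$ on~$\overline{\Gamma_A}$.
\end{enumerate}
\end{crllr}

\begin{rmrk}
In this corollary, $0$ belongs to the numerical range of~$\K(\x)$ for every~$\x$, so $\K$ is nowhere elliptic in the sense of~\cite{CCM,CM}. In case~(i) with $S\ne0$, a flat rectangular antenna with two sides along a uniform magnetic field gives an ill-posed Neumann problem. Any small rotation of the antenna in its plane restores the Fredholm property.
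\end{rmrk}

\section{Mixed, augmented and domain-decomposed formulations}
\label{sec-other}
We recall the other formulations of~\cite{BHL}. Let $\X=\{\vv\in\V:\dive(\K\vv)\in L^2(\Omega)\}$, with the graph norm. The \emph{augmented} formulation is posed on~$\X$, with the form
\[
a_s(\bs u,\vv)=a(\bs u,\vv)+s\,(\dive(\K\bs u)\mid\dive(\K\vv)).
\]
The \emph{mixed} formulation is the saddle-point problem for~$a$ on~$\V$, with constraint operator $\vv\mapsto\dive(\K\vv)\in H^{-1}(\Omega)$. The \emph{mixed augmented} one uses $a_s$ on~$\X$, and the same operator with values in~$L^2(\Omega)$.

For the Dirichlet problem and a non-overlapping decomposition of~$\Omega$ as in~\cite[\S5]{BHL}, let $\mathbf W$ be the broken version of~$\X$. The space of interface jumps is isomorphic to~$\mathbf W/\X$. The \emph{decomposed} formulation is the saddle-point problem for the broken form~$a_s$ on~$\mathbf W$. Its constraint operator sends a field to its subdomain-wise $\dive(\K\,\cdot)$ and its jumps, in $L^2(\Omega)\times\mathbf W/\X$.

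\begin{thrm}
Assume~\eqref{eq-U}, and that no point is resonant. Then the mixed, mixed augmented and decomposed formulations are well-posed, for every $s\in\mathbb C$. The augmented formulation is well-posed if $s\ne0$ and $\Im s\le0$.
\end{thrm}
\begin{proof}
The proof of Theorem~\ref{thm-main}(ii), applied to the Dirichlet problem, shows that $\Delta_{\K}:H^1_0\to H^{-1}$ is Fredholm of index zero. By Lemma~\ref{lem-uniq}, $\Delta_{\K}+\sigma$ is an isomorphism for $\Im\sigma\le0$. It also maps $Y=\{q\in H^1_0:\Delta_{\K}q\in L^2\}$ isomorphically onto~$L^2$. With $\V_K=\{\vv\in\V:\dive(\K\vv)=0\}$, we obtain the topological direct sums
\[
\V=\V_K\oplus\nabla H^1_0(\Omega),\qquad\X=\V_K\oplus\nabla Y.
\]
The forms $a$ and $a_s$ are block triangular in these splittings, because they vanish on pairs $(\vv,\nabla q)$ with $\vv\in\V_K$. As $A$ and~$\Delta_{\K}$ are isomorphisms, the restriction of~$a$ to~$\V_K$ defines an isomorphism too.

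The three constraint operators have kernel~$\V_K$, on which $a_s=a$. They are onto: gradients realise any divergence, and in the decomposed case one first lifts the jumps and then corrects the divergence by an element of~$\nabla Y$. The Babu\v ska--Brezzi theorem applies.

For the augmented formulation, the second diagonal block is
\[
a_s(\nabla q,\nabla q')=s\,\bigl(\Delta_{\K}q\mid(\Delta_{\K}+k^2/\bar s)\,q'\bigr).
\]
It defines an isomorphism since $\Im(k^2/\bar s)\le0$.
\end{proof}

\section{The limit of vanishing collisions}
\label{sec-limit}
We now assume that $\sum_\varsigma\omega_{p\varsigma}^2$ has a positive lower bound. For $0\le\nu\le1$, define $\K_\nu$, $a_\nu$ and~$A_\nu$ by replacing $\nu_c$ with $\nu_c+\nu$. By~\eqref{eq-eig},
\begin{equation}\label{eq-nu}
\|\K_\nu-\K\|_{L^\infty}\le C\nu,\qquad\Im(\bs z^*\K_\nu\bs z)\ge C^{-1}\nu\,|\bs z|^2.
\end{equation}

\subsection{The stability constant}

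\begin{prpstn}
If $A$ is an isomorphism, $\|A_\nu^{-1}\|$ stays bounded as $\nu\to0$. Otherwise, and in particular if some point is resonant, $(C\nu)^{-1}\le\|A_\nu^{-1}\|\le C/\nu$.
\end{prpstn}
\begin{proof}
We have $\|A_\nu-A\|\le C\nu$. A Neumann series gives the first assertion, and shows that $\|A_\nu^{-1}\|\,\|A_\nu-A\|\ge1$ if $A$ is not invertible. For the upper bound, combine $\nu\|\vv\|^2\le C|a_\nu(\vv,\vv)|$ with $\|\curl\vv\|^2\le|a_\nu(\vv,\vv)|+C\|\vv\|^2$.
\end{proof}

\subsection{Antenna data and heating}
Theorem~\ref{thm-main}(i) concerns arbitrary right-hand sides, whereas the physical source lies on the antenna. Dirichlet data are the tangential traces on~$\Gamma_A$ of fields in $\mathbf H(\curl;\Omega)$ which satisfy the wall condition on~$\Gamma_C$. Neumann data are the tangential traces on~$\Gamma_A$ of arbitrary fields $\bs w\in\mathbf H(\curl;\Omega)$; up to a constant factor, they give $l(\vv)=(\curl\bs w\mid\vv)-(\bs w\mid\curl\vv)$. Both spaces carry their quotient norms. The power absorbed by the plasma is $\frac12\varepsilon_0\omega\,\Im(\K_\nu\E\mid\E)$.

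\begin{thrm}\label{thm-antenna}
Assume that $\gamma_e=0$ and $SP<0$ at a point $\x\in Z$ interior to a face of~$\Gamma_A$. For either boundary condition:
\begin{enumerate}
\item[(i)] the antenna data for which \eqref{eq-model} has a solution in $\mathbf H(\curl;\Omega)$ form a meagre set;
\item[(ii)] there is $c_0>0$ such that, for every small $\nu>0$, some antenna datum of norm one produces an absorbed power of at least~$c_0$ in the medium~$\K_\nu$.
\end{enumerate}
\end{thrm}
\begin{proof}
Use the chart at~$\x$, transporting fields as $1$-forms, and write $\cC_{\x}=\{(\y',t):t>0\}$. Fix a tangent vector $\bs e\ne\bs0$ and a function $f\in C_c^\infty(\R^3)$ with non-zero trace on $\{t=0\}$. Set $f_h(\y)=h^{-1/2}f(\y/h)$, and take the data defined by $\E_A=\nabla f_h$, or by $\bs w=f_h\bs e$. They are bounded as $h\to0$.

Fix $\nu\ge0$, put $\M_\nu=\K_\nu(\x)$, and suppose that these data admit solutions $\E_h$ which are bounded in~$\mathbf H(\curl)$. The fields $h^{3/2}\E_h(h\y)$ are bounded in~$L^2$, and their curls are~$O(h)$. A subsequence tends weakly to some $\bs U\in\mathbf L^2(\cC_{\x})$, with $\|\bs U\|\le\limsup\|\E_h\|$. Testing the equation with rescaled gradients, we obtain $\curl\bs U=\bs0$, $\dive(\M_\nu\bs U)=0$ and, on the boundary,
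\begin{equation}\label{eq-bc}
(\bs U-\nabla f)\times\n=\bs0,\qquad\text{or}\qquad k^2\M_\nu\bs U\cdot\n=-\curl(f\bs e)\cdot\n.
\end{equation}
Take the Fourier transform in~$\y'$, and let $p_\nu(\bs\eta)=\bs\eta\cdot\M_\nu\bs\eta$. For almost every $\bxi\in\R^2$,
\[
\widehat{\bs U}(\bxi,\cdot)=(\ii\bxi\phi,\phi'),\qquad\phi\in H^1(0,\infty),\qquad p_\nu(\bxi,-\ii\partial_t)\phi=0.
\]
The transforms of the data in~\eqref{eq-bc} are analytic and not identically zero, so they vanish only on a null set. They do not depend on~$\nu$.

The quadratic form $p_0$ is real, non-degenerate and indefinite, so its null cone spans~$\R^3$. This cone thus contains a point $(\bxi_0,\tau_0)$ where $\partial_\tau p_0\ne0$, and $\bxi_0\ne\bs0$ by Euler's identity. For $\bxi$ in a small disc~$B$ around~$\bxi_0$ and for small~$\nu$, the polynomial $p_\nu(\bxi,\cdot)$ has a smooth simple root $\tau(\bxi,\nu)$, which is real when $\nu=0$.

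(i) Let $\nu=0$. The solvable data form the range of a bounded operator defined on the Hilbert space of solutions. If this range is not meagre, the open mapping theorem provides bounded solutions~$\E_h$. For $\bxi\in B$ all roots of $p_0(\bxi,\cdot)$ are real, so $\phi=0$. This contradicts~\eqref{eq-bc}.

(ii) For $\nu>0$, bounded solutions exist because $A_\nu$ is invertible. As $\Im p_\nu$ is positive definite, $p_\nu(\bxi,\cdot)$ has one root on each side of the real axis. In particular $\Im\tau$ has a constant sign for $\bxi\in B$ and small $\nu>0$. Replacing $(\bxi_0,\tau_0)$ by its opposite if necessary, we get $0<\Im\tau\le C\nu$. Then $\widehat{\bs U}(\bxi,t)=\widehat{\bs U}(\bxi,0)\,\ee^{\ii\tau t}$ on~$B$, and \eqref{eq-bc} gives
\[
\|\bs U\|^2\ge\int_B\frac{|\widehat{\bs U}(\bxi,0)|^2}{2\,\Im\tau(\bxi,\nu)}\,d\bxi\ge\frac1{C\nu}.
\]
Hence $\nu\|\E_h\|^2\ge1/(2C)$ for some small~$h$. We conclude by~\eqref{eq-nu}, after normalising the datum.
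\end{proof}

\begin{rmrk}
The datum in~(ii) depends on~$\nu$, so this is not a limiting absorption principle like those of~\cite{DIW,KP}. It does, however, hold in three dimensions with merely continuous coefficients. By contrast, if $\nu_c\equiv\gamma_e\equiv0$ and $A$ is an isomorphism, the absorbed power is~$O(\nu)$, uniformly over data of norm one.
\end{rmrk}

\begin{thebibliography}{99}

\bibitem{ABMW} G.S.~Alberti, M.~Brown, M.~Marletta and I.~Wood, Essential spectrum for Maxwell's equations. \emph{Ann. Henri Poincar\'e} \textbf{20} (2019); arXiv:1804.08952.

\bibitem{BHL} A.~Back, T.~Hattori, S.~Labrunie, J.-R.~Roche and P.~Bertrand, Electromagnetic wave propagation and absorption in magnetised plasmas: variational formulations and domain decomposition. \emph{ESAIM: M2AN} \textbf{49} (2015) 1239--1260.

\bibitem{BPS} S.~Bauer, D.~Pauly and M.~Schomburg, The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions. \emph{SIAM J. Math. Anal.} \textbf{48} (2016); arXiv:1511.06697.

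\bibitem{BCC} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and P.~Ciarlet Jr., $T$-coercivity for scalar interface problems between dielectrics and metamaterials. \emph{ESAIM: M2AN} \textbf{46} (2012).

\bibitem{CCM} D.~Chicaud, P.~Ciarlet Jr.\ and A.~Modave, Analysis of variational formulations and low-regularity solutions for time-harmonic electromagnetic problems in complex anisotropic media. \emph{SIAM J. Math. Anal.} \textbf{53} (2021).

\bibitem{CM} P.~Ciarlet Jr.\ and A.~Modave, Analysis of time-harmonic electromagnetic problems with elliptic material coefficients. \emph{Math. Methods Appl. Sci.} \textbf{49} (2026) 3797--3815.

\bibitem{DE} R.W.~Damon and J.R.~Eshbach, Magnetostatic modes of a ferromagnet slab. \emph{J. Phys. Chem. Solids} \textbf{19} (1961) 308--320.

\bibitem{Dauge} M.~Dauge, \emph{Elliptic Boundary Value Problems on Corner Domains}. Lecture Notes in Math.~1341, Springer (1988).

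\bibitem{DIW} B.~Despr\'es, L.-M.~Imbert-G\'erard and R.~Weder, Hybrid resonance of Maxwell's equations in slab geometry. \emph{J. Math. Pures Appl.} \textbf{101} (2014); arXiv:1210.0779.

\bibitem{FS} D.E.~Fernandes and M.G.~Silveirinha, Topological origin of electromagnetic energy sinks. arXiv:1807.09234.

\bibitem{Hor} L.~H\"ormander, \emph{Linear Partial Differential Operators}. Springer (1963).

\bibitem{KP} M.~Kachanovska and \'E.~Peillon, Limiting absorption principle for a hybrid resonance in a two-dimensional cold plasma. arXiv:2510.15153.

\bibitem{Milton} G.W.~Milton, \emph{The Theory of Composites}. Cambridge University Press (2002).

\bibitem{PS} D.~Pauly and N.~Skrepek, A compactness result for the div-curl system with inhomogeneous mixed boundary conditions for bounded Lipschitz domains and some applications. arXiv:2103.06087.

\bibitem{Stix} T.H.~Stix, \emph{Waves in Plasmas}. American Institute of Physics (1992).

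\end{thebibliography}

\end{document}
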